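\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\I}{\mathrm{I}}
\newcommand{\II}{\mathrm{I}\!\mathrm{I}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\B}{\mathcal{B}}
\DeclareMathOperator{\Hess}{Hess}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}

\begin{document}
\title[The Hessian of renormalized volume as a square]{The Hessian of renormalized volume at the geodesic class is a square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Vargas Pallete's theorem that the renormalized volume of an acylindrical geometrically finite hyperbolic 3-manifold, possibly with rank-1 cusps, has a unique critical point and that its Hessian there is positive definite. We show that the Hessian is one quarter of the squared $L^2$ distance between a Beltrami differential and its mirror image.
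\end{abstract}
\maketitle

\section{Introduction}

Renormalized volume assigns a finite number to a geometrically finite hyperbolic 3-manifold of infinite volume, and so defines a function on the Teichm\"uller space of its conformal boundary \cite{KS,GMR}. Vargas Pallete \cite[Theorems 2 and 5]{VP} proved that for an acylindrical manifold, with or without rank-1 cusps, this function has exactly one critical point and that the Hessian there is positive definite. We reprove this (Theorem \ref{thm:main}) by writing the Hessian as the integral of a square.

Section \ref{sec:param} fixes notation and evaluates two integrals over a disk. Section \ref{sec:review} states the two results that we take as background, exactly as \cite{VP} does: the first variation formula, and the existence and uniqueness of the structure with totally geodesic boundary. The proof is in Section \ref{sec:convex}, and it treats manifolds with and without cusps together. Section \ref{sec:remarks}, which the proof does not need, deduces the results of \cite{VP} on the skinning map and on local minimality of the corrected volume.

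We know of two earlier proofs of positivity, and later work such as \cite{BBV} refers to these. Moroianu \cite{Mor}, who excludes rank-1 cusps, uses minimal surfaces, a boundary value problem for the linearized Einstein equation and a Weitzenb\"ock formula. Vargas Pallete computes the Fuchsian Hessian from the fundamental forms at infinity and transfers it with the skinning map. He then diagonalizes the derivative of that map and applies the theorem that it contracts the Teichm\"uller metric \cite{Mc90}. None of these steps occurs in our proof of positivity. They are replaced by the equality of two $L^2$ norms (Lemma \ref{lem:norm}), which comes from computing one integral over two fundamental domains.

The tools are classical. The reproducing formula and the variation of the Schwarzian derivative go back to Ahlfors and Bers \cite{Ahl,Bers}. The exchange of fundamental domains in Lemma \ref{lem:hess} is the device behind McMullen's quasi-Fuchsian and Kleinian reciprocity \cite{Mc00}, which is the closest earlier argument. Our last step imitates the usual analysis of equality for Poincar\'e series. An area estimate related to \eqref{eq:area} is used in \cite{BT} to bound the derivative of the Bers embedding, and \cite[Corollary 6.8]{Luo} is an analogous positivity result for finitely connected circle domains. To our knowledge, the use of Lemma \ref{lem:norm} and the resulting formula \eqref{eq:square} are new.

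\section{Local parametrization by Beltrami differentials}\label{sec:param}

Let $M=\mathbb{H}^3/\Gamma$, where $\Gamma\subset{\rm PSL}(2,\mathbb{C})$ is torsion-free, non-elementary and geometrically finite. We assume that the region of discontinuity $\Omega$ is non-empty and has simply connected components. The conformal boundary $\partial M=\Omega/\Gamma$ is a finite union of hyperbolic surfaces of finite area, and the limit set has measure zero \cite{Ahl66}. We write $\rho_D|dz|^2$ for the metric of curvature $-1$ on a domain $D$, and $dA$ for Euclidean area. For Beltrami differentials on a hyperbolic surface we set
\[
\langle\alpha,\beta\rangle=\Re\int\alpha\overline{\beta}\,\rho\,dA,\qquad \|\alpha\|^2=\langle\alpha,\alpha\rangle .
\]

For $\|\mu\|_\infty<1$, let $w^\mu$ be the quasiconformal map of the sphere with Beltrami coefficient $\mu$ that fixes $0,1,\infty$. By \cite{AB} and \cite[Chapter V]{Ahl}, for $\mu\in L^\infty(\mathbb{C})$ and $t\to0$ we have $\partial w^{t\mu}\to1$ in $L^2_{\rm loc}$ and, locally uniformly in $\mathbb{C}$,
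\begin{equation}\label{eq:AB}
w^{t\mu}(z)=z-\frac{t}{\pi}\int_{\mathbb{C}}\mu(\zeta)\left(\frac{1}{\zeta-z}-\frac{z}{\zeta-1}+\frac{z-1}{\zeta}\right)dA_\zeta+o(t).
\end{equation}

Let $\B$ be the space of bounded $\Gamma$-invariant Beltrami differentials, and $Q$ the finite-dimensional space of integrable holomorphic quadratic differentials on $\partial M$. We use the following standard facts \cite{Gar,Kra}. The deformations $w^\mu\Gamma(w^\mu)^{-1}$, for $\mu$ in the unit ball of $\B$, are parametrized by the Teichm\"uller space $\T(\partial M)$. Its tangent space at $M$ is the dual of $Q$, and $\mu\in\B$ represents the vector $\phi\mapsto\int_{\partial M}\phi\mu\,dA$. Every tangent vector has a unique \emph{harmonic} representative $\overline{\phi}/\rho\in\B$ with $\phi\in Q$. It also has a representative with compact support in $\partial M$, because no non-zero element of $Q$ annihilates all such differentials.

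For a round disk $D$, let $D^*$ be the complementary open disk. Reflection in $\partial D$ carries a Beltrami differential $\mu$ on $D$ to a differential $\mu^*$ on $D^*$, which is harmonic if $\mu$ is. Explicitly, $\mu^*(\zeta)=\overline{\mu(\overline\zeta)}$ for the upper half-plane, and $\mu^*(\zeta)=\overline{\mu(1/\overline\zeta)}\,\zeta^2/\overline\zeta{}^2$ for the unit disk. Every M\"obius map $\gamma$ satisfies
\begin{equation}\label{eq:mob}
(\gamma z-\gamma\zeta)^2=\gamma'(z)\gamma'(\zeta)(z-\zeta)^2 .
\end{equation}
The next lemma is classical.

\begin{lem}\label{lem:disk}
Let $D$ be a round disk and let $\mu=\overline\phi/\rho_D$ be bounded, with $\phi$ holomorphic on $D$. Then for $\zeta\in D^*$
\begin{align}
\int_D\frac{dA_z}{|z-\zeta|^4}&=\frac{\pi}{4}\,\rho_{D^*}(\zeta),\label{eq:area}\\
\int_D\frac{\mu(z)\,dA_z}{(z-\zeta)^4}&=\frac{\pi}{12}\,\rho_{D^*}(\zeta)\,\overline{\mu^*(\zeta)}.\label{eq:rep}
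\end{align}
\end{lem}

\begin{proof}
By \eqref{eq:mob}, both sides of \eqref{eq:area} transform under M\"obius maps as area densities in $\zeta$, and both sides of \eqref{eq:rep} as quadratic differentials. So it suffices to take $D$ to be the unit disk and compare the coefficients of $|\zeta|^{-4}$, respectively $\zeta^{-4}$, as $\zeta\to\infty$. Since $\rho_{D^*}(\zeta)\sim4|\zeta|^{-4}$, the claims become $\int_DdA=\pi$ and $\int_D\mu\,dA=\frac{\pi}{3}\mu(0)$. The second follows from the mean value property, because $\mu$ is $(1-|z|^2)^2$ times an antiholomorphic function and $\int_D(1-|z|^2)^2dA=\frac{\pi}{3}$.
\end{proof}

\section{Review of renormalized volume and its critical points}\label{sec:review}

We refer to \cite{KS,GMR} for the definition of the renormalized volume $V_R\colon\T(\partial M)\to\mathbb{R}$, since only its differential is needed. The Schwarzian derivatives $Sf=f'''/f'-\frac32(f''/f')^2$ of the Riemann maps $f$ from the upper half-plane to the components of $\Omega$ define an element $q\in Q$. It depends smoothly on the point of $\T(\partial M)$.

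\begin{known}[{\cite[Section 8]{KS}, \cite[Theorem 2]{GMR}}]\label{thm:first}
At every point of $\T(\partial M)$,
\[
dV_R(\mu)=\Re\int_{\partial M}q\mu\,dA .
\]
\end{known}

The references write the right-hand side as $-\frac14\int\langle\delta\I,\II_0\rangle\,da$. To pass to the form above, use three local identities: $\II_0=-\Re(q\,dz^2)$ \cite[Lemma 8.3]{KS}; the traceless part of $\delta\I$ is $2\rho\Re(\overline\mu\,dz^2)$; and the pointwise product of $\Re(a\,dz^2)$ with $\Re(b\,dz^2)$ is $2\Re(a\overline b)/\rho^2$.

Write $M\cup\partial M=N\setminus P$, where $N$ is compact and $P\subset\partial N$ consists of the annuli and tori corresponding to the cusps. Following \cite[Section 7]{Th}, $M$ is \emph{acylindrical} if $\partial M$ is incompressible and every $\pi_1$-injective cylinder in $N$ with ends on $\partial M$ is homotopic, relative to its ends, into $\partial N$. Thurston's hyperbolization theorem and Mostow--Prasad rigidity, applied to the double along $\partial M$, give the following.

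\begin{known}[{see \cite[Corollary 2.1]{St}, \cite[Section 3]{BBB}}]\label{thm:geod}
If $M$ is acylindrical, there is exactly one point of $\T(\partial M)$, the \emph{geodesic class}, at which the convex core has totally geodesic boundary. Equivalently, it is the only point at which every component of $\Omega$ is a round disk.
\end{known}

This theorem serves only to locate the critical point. It plays no part in the study of the Hessian.

\section{Convexity at the geodesic class}\label{sec:convex}

Suppose that every component of $\Omega$ is a round disk. Then $q=0$, so $M$ is a critical point of $V_R$ and the Hessian at $M$ does not depend on coordinates.

Choose components $D_1,\dots,D_n$ of $\Omega$, one from each $\Gamma$-orbit. Let $\Gamma_j$ be the stabilizer of $D_j$, let $F_j\subset D_j$ be a Dirichlet domain for $\Gamma_j$, and let $F_j^*\subset D_j^*$ be its reflection. The hyperbolic surface
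\[
Y=\bigsqcup_j D_j^*/\Gamma_j
\]
is the mirror image of $\partial M$. Each $\mu\in\B$ gives two Beltrami differentials on $Y$:
\begin{itemize}
\item its \emph{reflection} $\mu^*$, equal to $(\mu|_{D_j})^*$ on $D_j^*$;
\item its \emph{restriction} $\widehat\mu$, equal to $\mu$ itself on $D_j^*$.
\end{itemize}
The second makes sense because the other components of $\Omega$ fill $D_j^*$ up to measure zero. Norms on $Y$ are taken with the metrics $\rho_{D_j^*}$. Clearly $\|\mu^*\|=\|\mu\|$.

\begin{theorem}\label{thm:square}
If every component of $\Omega$ is a round disk, then for every harmonic $\mu\in\B$
\begin{equation}\label{eq:square}
\Hess V_R(\mu,\mu)=\tfrac14\,\|\mu^*-\widehat\mu\|^2 .
\end{equation}
\end{theorem}

For the proof, let $\Gamma$ act diagonally on the set $E$ of pairs $(z,\zeta)$ lying in different components of $\Omega$. Up to measure zero, $E$ is the disjoint union of the products $D\times D^*$ over all components $D$, and each of
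\begin{equation}\label{eq:domains}
\bigsqcup_j F_j\times D_j^*,\qquad \bigsqcup_j D_j\times F_j^*,\qquad \bigsqcup_j D_j^*\times F_j
\end{equation}
is a fundamental domain for the action. For the first two, this holds because $F_j\times D_j^*$ and $D_j\times F_j^*$ are both fundamental domains for $\Gamma_j$ on $D_j\times D_j^*$. The third is the image of the first under $(z,\zeta)\mapsto(\zeta,z)$, which preserves $E$ and commutes with $\Gamma$.

\begin{lem}\label{lem:norm}
$\|\widehat\mu\|=\|\mu\|$ for every $\mu\in\B$.
\end{lem}

\begin{proof}
By \eqref{eq:mob}, the positive measure $\frac4\pi|\mu(\zeta)|^2|z-\zeta|^{-4}\,dA_z\,dA_\zeta$ on $E$ is $\Gamma$-invariant. So it gives the same mass to the second and third sets in \eqref{eq:domains}. Integrating first in $z$ by \eqref{eq:area}, these masses are
\[
\sum_j\int_{F_j^*}|\mu|^2\rho_{D_j^*}\,dA=\|\widehat\mu\|^2
\qquad\text{and}\qquad
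\sum_j\int_{F_j}|\mu|^2\rho_{D_j}\,dA=\|\mu\|^2.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:hess}
$\Hess V_R(\mu,\lambda)=\frac12\langle\mu^*-\widehat\mu,\lambda^*\rangle$ for all harmonic $\mu,\lambda\in\B$.
\end{lem}

\begin{proof}
We compute $\partial_t\partial_sV_R(t\mu+s\lambda)$ at $s=t=0$. So that cusps raise no question of convergence, we first do this for $\lambda\in\B$ with compact support in $\partial M$, instead of harmonic.

Fix $j$ and conjugate $\Gamma$ so that $D_j$ is the upper half-plane. Let $g_t$ be the normalized quasiconformal map with coefficient $t\mu$ on $D_j$ and $t\mu^*$ on $D_j^*$. By symmetry it preserves $D_j$, so $f_t=w^{t\mu}\circ g_t^{-1}$ restricts to a Riemann map $D_j\to w^{t\mu}(D_j)$. By the chain rule for Beltrami coefficients, the direction $\partial_s$ at $s=0$ is represented on $D_j/g_t\Gamma_jg_t^{-1}$ by
\[
\left(\frac{\lambda}{1-t^2|\mu|^2}\,\frac{\partial g_t}{\overline{\partial g_t}}\right)\circ g_t^{-1}.
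\]
The Jacobian of $g_t$ is $(1-t^2|\mu|^2)|\partial g_t|^2$. Hence, by Theorem \ref{thm:first}, the $j$th boundary component contributes to $\partial_sV_R|_{s=0}$ the term
\begin{equation}\label{eq:term}
\Re\int_{F_j}(Sf_t\circ g_t)\,(\partial g_t)^2\,\lambda\,dA .
\end{equation}

We have $f_t(z)=z+t\dot f(z)+o(t)$ locally uniformly, where $\dot f$ is the difference of the first-order terms \eqref{eq:AB} of $w^{t\mu}$ and $g_t$. Since $f_t$ is holomorphic on $D_j$, Cauchy's estimates show that $Sf_t/t$ converges locally uniformly there to
\[
\psi_j(z)=\dot f'''(z)=\frac6\pi\int_{D_j^*}\frac{(\mu^*-\widehat\mu)(\zeta)}{(z-\zeta)^4}\,dA_\zeta .
\]
The integrand in \eqref{eq:term} is supported in a fixed compact subset of $D_j$, on which $g_t\to{\rm id}$ uniformly and $\partial g_t\to1$ in $L^2$. Dividing by $t$ and letting $t\to0$ gives
\begin{equation}\label{eq:psi}
\Hess V_R(\mu,\lambda)=\sum_j\Re\int_{F_j}\psi_j\lambda\,dA .
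\end{equation}

By \eqref{eq:mob}, the formula for $\psi_j$ is independent of our normalization and defines a $\Gamma_j$-invariant quadratic differential. By \eqref{eq:area}, $|\psi_j|\le3\|\mu\|_\infty\,\rho_{D_j}$. As $\partial M$ has finite area, the $\psi_j$ form an element of $Q$. Thus both sides of \eqref{eq:psi} depend only on the tangent vector represented by $\lambda$, and \eqref{eq:psi} holds for harmonic $\lambda$ too.

The right-hand side of \eqref{eq:psi} is the integral of a $\Gamma$-invariant density over the first set in \eqref{eq:domains}, and it converges absolutely by \eqref{eq:area}. Passing to the second set and applying \eqref{eq:rep} to $\lambda$, we obtain
\begin{align*}
\Hess V_R(\mu,\lambda)&=\frac6\pi\sum_j\Re\int_{F_j^*}(\mu^*-\widehat\mu)(\zeta)\int_{D_j}\frac{\lambda(z)\,dA_z}{(z-\zeta)^4}\,dA_\zeta\\
&=\tfrac12\langle\mu^*-\widehat\mu,\lambda^*\rangle.\qedhere
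\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:square}]
By Lemma \ref{lem:norm}, $\|\widehat\mu\|=\|\mu^*\|$. Therefore $\|\mu^*-\widehat\mu\|^2=2\langle\mu^*-\widehat\mu,\mu^*\rangle$, which is $4\Hess V_R(\mu,\mu)$ by Lemma \ref{lem:hess}.
\end{proof}

For example, let $M$ be Fuchsian and write $\mu=(\mu_+,\mu_-)$. The two components of $Y$ contribute equally, so
\begin{equation}\label{eq:fuchs}
\Hess V_R(\mu,\mu)=\tfrac12\|\mu_+^*-\mu_-\|^2 .
\end{equation}
In terms of the metric variations $v_\pm=2\rho\Re(\overline{\mu_\pm}\,dz^2)$, viewed on the same surface, this is $\frac1{16}\|v_+-v_-\|^2$. It vanishes on the diagonal and is $\frac18$ of the squared norm on the orthogonal complement, which recovers \cite[Theorems 1 and 4]{VP}.

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $M$ be an acylindrical geometrically finite hyperbolic 3-manifold with $\partial M\neq\emptyset$, possibly with cusps. Then the geodesic class is the only critical point of $V_R$ on $\T(\partial M)$, and the Hessian of $V_R$ there is positive definite.
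\end{theorem}

\begin{proof}
By Theorem \ref{thm:first}, a point is critical exactly when $q=0$. This says that the Riemann maps are M\"obius, that is, all components of $\Omega$ are round. By Theorem \ref{thm:geod} this happens at the geodesic class and nowhere else.

Let $\mu\ne0$ be harmonic at that point. Since $\mu^*$ is harmonic on $Y$, by \eqref{eq:square} it suffices to show that \emph{$\widehat\mu$ is not harmonic on $Y$}.

Suppose it is. By Lemma \ref{lem:norm} it is non-zero on some $D_j^*$, which we take to be a half-plane. There $\widehat\mu=\overline\psi/\rho_{D_j^*}$ almost everywhere, with $\psi\not\equiv0$ holomorphic. Let $D\subset D_j^*$ be a component of $\Omega$. Then $D\ne D_j^*$, since otherwise $M$ would be an interval bundle and the cylinder over a closed geodesic would contradict acylindricity. On $D$ we also have $\widehat\mu=\mu=\overline\phi/\rho_D$ with $\phi$ holomorphic, so
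\[
\frac{\phi}{\psi}=\frac{\rho_D}{\rho_{D_j^*}}\qquad\text{on }D.
\]
The left side is meromorphic and the right side is real, so both are constant. But $D$ has a boundary point inside $D_j^*$, and the right side tends to infinity there. This is a contradiction.
\end{proof}

\section{Remarks on the skinning map and the corrected volume}\label{sec:remarks}

Let $M$ be acylindrical and at its geodesic class. The skinning map $\sigma\colon\T(\partial M)\to\T(Y)$ records the conformal structures on the quotients of the domains $w^\mu(D_j^*)$. It therefore sends the class of $\mu$ to the class of $\widehat\mu$ (compare \cite{Mc90,Kent}). On harmonic representatives, $d\sigma(\mu)$ is thus the orthogonal projection of $\widehat\mu$ to the harmonic differentials of $Y$. Contraction at this point now becomes a consequence of the proof, and we recover \cite[Corollary 1]{VP}.

\begin{cor}\label{cor:skin}
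At the geodesic class, the real-linear map $\mu\mapsto d\sigma(\mu)^*$ on harmonic differentials is self-adjoint and has $L^2$ operator norm less than $1$.
\end{cor}

\begin{proof}
By Lemma \ref{lem:hess}, $\langle d\sigma(\mu)^*,\lambda\rangle=\langle\mu,\lambda\rangle-2\Hess V_R(\mu,\lambda)$, which is symmetric. If $\mu\neq0$ then $\widehat\mu$ is not harmonic, so $\|d\sigma(\mu)\|<\|\widehat\mu\|=\|\mu\|$. The bound on the norm follows because the dimension is finite.
\end{proof}

The corrected renormalized volume, introduced in \cite{VP} and credited there to Agol, is
\[
\overline V_R(c)=V_R(M,c)-\tfrac12V_R\bigl(\partial M\times[0,1],(c,\sigma(c))\bigr).
\]
The next statement contains \cite[Theorem 6]{VP}.

\begin{cor}
The geodesic class is a critical point of $\overline V_R$ with positive definite Hessian.
\end{cor}

\begin{proof}
At the geodesic class $c$ the pair $(c,\sigma(c))$ is Fuchsian, so both terms are critical. By \eqref{eq:square}, \eqref{eq:fuchs} and the Pythagorean theorem,
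\[
\Hess\overline V_R(\mu,\mu)=\tfrac14\|\mu^*-\widehat\mu\|^2-\tfrac14\|\mu^*-d\sigma(\mu)\|^2=\tfrac14\|\widehat\mu-d\sigma(\mu)\|^2 .
\]
This is positive for harmonic $\mu\ne0$, again because $\widehat\mu$ is not harmonic.
\end{proof}

\end{document}
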